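\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\te}{\widetilde{\eta}}
\newcommand{\td}{\widetilde{\delta}}
\newcommand{\eps}{\epsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}

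\title[Small singular values of the shifted real Ginibre ensemble]
{Small singular values of the shifted real Ginibre ensemble: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60B20, 15B52}
\keywords{Ginibre ensemble, small singular values, Cauchy--Binet formula}

\begin{document}

\begin{abstract}
Cipolloni, Erd\H{o}s and Schr\"oder described the density of the small singular values of
$X-z$, for a large real Ginibre matrix $X$, by a threefold contour integral. We give a short,
self-contained proof of their theorem, after amending its statement in three places. A Gaussian
change of measure and the Cauchy--Binet formula replace supersymmetry, and the limit is taken on
a product of contours with a single domination bound. The result is uniform in the whole disk
$|z|\le1$.
\end{abstract}

\maketitle

\section{Introduction}

The eigenvalues of a large $N\times N$ real Ginibre matrix $X$ are affected by the real axis only
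in its immediate vicinity. Elsewhere their local statistics are those of the complex
ensemble~\cite{BS}. It is natural to expect a similar transition for the small singular values of
$X-z$ as $z$ leaves the axis. For $z=0$ the law of the least singular value is due to
Edelman~\cite{E88}, and tail bounds for general $z$ were proved in~\cite{CES20,CEScond}; see
also~\cite{SS} for deformed complex matrices. The transition itself, on the scale
$|\Im z|\sim N^{-1/2}$, was described for the one-point function by Cipolloni, Erd\H{o}s and
Schr\"oder~\cite[Theorem 2.1]{CES}.

Their proof, the only one we know of, starts from an exact formula that was obtained
in~\cite{CES20} by superbosonization~\cite{LSZ} and involves eight explicit polynomials. In the
asymptotic analysis one contour depends on another integration variable, and the phase is bounded
separately in thirteen regimes~\cite[Lemma 3.2]{CES}. The argument is presented for $|z|=1$.

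The proof given here uses no result of~\cite{CES20,CES}, and it treats all $|z|\le1$ at once. It
rests on two observations. First, the weight $e^{-N|(X-z)v|^2}$, with $v\in\C^N$, changes the law
of only two columns of $X$ in a suitable basis, and it leaves the entries independent. An exact
formula then follows from the Cauchy--Binet formula and a $2\times2$ determinant. Second, we take
the ratio $t$ of the two new column variances as an integration variable. The exponential factor
that depends on $\Im z$ becomes a function of $t$ alone, so the three contours can be chosen
independently of each other. On them the integrand decays rapidly, uniformly in $N$, and a Taylor
expansion finishes the proof.

Several ingredients are borrowed. Writing the resolvent through a ratio of determinants is
standard and is also the starting point of~\cite{CES20}. Integrating over the Gram matrix of $v$
follows Fyodorov~\cite{F02}, who computed related ratios for real shifts in~\cite{F18}. The real
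two-plane attached to a complex vector is familiar from~\cite{E97}, and the expansion of expected
determinants over matchings goes back to~\cite{GG}.

Taken literally, the statement printed in~\cite{CES} is not correct. One group of terms is
missing, and two contours need a more precise description. We prove the amended statement. The
changes are listed in Remark~\ref{rem:amend}, and Appendix~\ref{app} shows that each of them is
necessary.

\subsection*{Notations and conventions}
We write $f\lesssim g$ or $f=\cO(g)$ for $|f|\le Cg$. Unless stated otherwise, the constants
$c,C>0$ depend only on $C_0$ from Theorem~\ref{thm} and on the exponent $k$ where one appears.
The symbols $\wedge$ and $\vee$ stand for minimum and maximum. Logarithms and powers are principal
branches.

\section{Main results}

Let $\sqrt N X$ have independent standard real Gaussian entries, let $|z|\le1$, and put
$Y^z:=(X-z)(X-z)^*$. As in~\cite{CES} we use the parameters
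\[
\delta:=1-|z|^2,\qquad \td:=N^{1/2}\delta,\qquad \te:=N^{1/2}\Im z,\qquad
c(N,\td):=\frac{N^{-3/2}}{1\vee\td}.
\]
For $\lambda>0$ let $\mu:=\lambda/(1\vee\td)$ and
\[
\f(\xi):=-\mu\xi+\frac1{2\xi^2}+\frac{\td}{\xi},\qquad
\g(a,\tau):=-\mu a+\frac{2\te^2(1-\tau)}{\tau}+\frac{2-\tau}{2a^2\tau^2}+\frac{\td}{a\tau},
\]
and define $G=G(a,\tau,\xi)$ by
\begin{equation}\label{G}
\begin{split}
a^2\tau\xi^2G:={}&\frac1{\xi^4}+\frac2{a\tau\xi^3}+\frac{4-\tau}{a^2\tau^2\xi^2}
 +\frac2{a^3\tau^2\xi}+\frac1{a^4\tau^2}
 +(1+\td^2)\Bigl(\frac1{\xi^2}+\frac2{a\tau\xi}+\frac1{a^2\tau}\Bigr)\\
&+\td\Bigl(\frac2{\xi^3}+\frac4{a\tau\xi^2}+\frac4{a^2\tau^2\xi}+\frac2{a^3\tau^2}\Bigr)
 +4\te^2\Bigl(\frac1{\tau\xi^2}+\frac1{a\tau\xi}+\frac1{a^2\tau^2}
 +\frac{\td}{\tau\xi}+\frac{\td}{a\tau}\Bigr).
\end{split}
\end{equation}
The limiting one-point function is the iterated integral
\begin{equation}\label{IR}
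I^{(\R)}(\lambda,\te,\td):=\frac1{4\pi\ii}\oint_\Gamma\dd\xi\int_\Omega\dd\tau\int_\Lambda\dd a\,
\frac{\xi^2a}{\tau^{1/2}}\,e^{\f(\xi)-\g(a,\tau)}G(a,\tau,\xi)
\end{equation}
over the following contours.
\begin{itemize}
\item $\Gamma$ is a counter-clockwise loop in $\C\setminus(-\infty,0)$ that starts and ends at
$0$, both times in a direction with $\Re\xi^{-2}<0$, leaving downwards and returning from above.
The circle $|\xi-1|=1$ is an example.
\item $\Lambda=\ell\Lambda_1$, where
$\Lambda_1:=[0,e^{\ii\pi/6}]\cup(e^{\ii\pi/6}+e^{3\pi\ii/5}\R_+)$. The length $\ell>0$ is
arbitrary and may depend on $\tau$.
\item $\Omega$ is a polygonal path from $0$ to $1$ through the fourth quadrant that starts in the
direction $e^{-\ii\pi/3}$ and on which $\chi(\tau):=\arg(2-\tau)-2\arg\tau<5\pi/6$.
\end{itemize}
The last condition, implicit in~\cite{CES}, says that $e^{-\g}$ decays as $a\to0$ along $\Lambda$.
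It holds in the triangle with vertices $0,1,e^{-\ii\pi/3}$, except at the last vertex, and in
particular on the path drawn in~\cite{CES}.

\begin{theorem}\label{thm}
Fix $C_0>1$. For all sufficiently large $N$, uniformly in $C_0^{-1}\le\lambda\le C_0$ and
$|z|\le1$,
\begin{equation}\label{main}
\E\frac1N\Tr\bigl(Y^z-\lambda c(N,\td)-\ii0\bigr)^{-1}=N^{1/2}I^{(\R)}(\lambda,\te,\td)+\cO(1).
\end{equation}
The value of $I^{(\R)}$ is independent of the choice of contours, and
$|I^{(\R)}|\lesssim1+\td$. The triple integral~\eqref{IR} converges absolutely for
$\ell=(100\mu|\tau|^2)^{-1/3}$.
\end{theorem}

In~\cite{CES} the error is $\cO(1+\td)$, and it is assumed that $\te=0$ or
$C_0^{-1}\le|\te|\le C_0$, and that $\td$ is zero or large. The proof also recovers
\cite[Corollary 2.2]{CES}, which compares $I^{(\R)}$ with its counterpart for the complex ensemble,
\[
I^{(\C)}(\lambda,\td):=\frac1{2\pi\ii}\int\dd x\oint_\Gamma\dd\xi\,e^{\f(\xi)-\f(x)}
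\Bigl(\frac1{x^3}+\frac1{x^2\xi}+\frac1{x\xi^2}+\frac{\td}{x\xi}+\frac{\td}{x^2}\Bigr).
\]
Here $x$ leaves $0$ along the positive axis and runs through the upper half-plane to
$e^{3\pi\ii/4}\infty$.

\begin{corollary}\label{cor}
For $C_0^{-1}\le\lambda\le C_0$, $\td\ge0$ and $|\te|\ge1$ we have
$|I^{(\R)}(\lambda,\te,\td)-I^{(\C)}(\lambda,\td)|\lesssim(1+\td)/|\te|$.
\end{corollary}

\begin{remark}\label{rem:amend}
Theorem~\ref{thm} departs from the statement in the arXiv version of~\cite{CES} in three places.
Each change agrees with what is done in the body of that paper.
\begin{itemize}
\item[(a)] The three terms of~\eqref{G} that carry $\td^2$ are absent from the printed $G$. They
do occur in the expansion of \cite[Section 3.3 and Appendix B.1]{CES}.
\item[(b)] The contour $\Gamma$ is described there as any contour around $0$. In fact it must pass
through the essential singularity at $0$, as does the scaling limit of the circle chosen in
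\cite[Section 3.1.4]{CES}. A loop of this type also appears in the critical kernel of~\cite{KMW}.
\item[(c)] Joint absolute convergence requires $\ell$ to depend on $\tau$, as it does in
\cite[Section 3.1.4]{CES}.
\end{itemize}
\end{remark}

\section{Derivation of the 1-point function}

\subsection{An exact formula}
Put $\zeta:=\sqrt Nz=\alpha+\ii\te$, $Z:=|\zeta|^2$ and $A:=\sqrt NX-\zeta$, and let
$R(s):=\E\Tr(s+A^*A)^{-1}$. Then $\E N^{-1}\Tr(Y^z-w)^{-1}=R(-Nw)$. Define
\[
\phi(y):=\log(1-y)+|z|^2y,\qquad \Phi(y):=\frac{e^{N\phi(y)/2}}{(1-y)^{3/2}},\qquad
\dd\omega(t):=\frac{t-1}{t^{3/2}}\exp\Bigl(-\frac{\te^2(t-1)^2}{2t}\Bigr)\dd t .
\]
With $t=y_1/y_2$ we also set
\begin{equation}\label{QN}
\begin{gathered}
\rho:=N-1-Z(1-p),\qquad D_j:=p+y_j-py_j,\qquad K_j:=\rho D_j+Z(1-p)y_j^2,\\
Q_N(p,y_1,y_2):=K_1K_2+(N-1)D_1D_2
 +\te^2(1-p)(1+t)\Bigl(\frac{1-y_2}{t}K_1+(1-y_1)K_2\Bigr).
\end{gathered}
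\end{equation}

\begin{proposition}\label{prop}
For $N\ge3$ and $\Re s>0$, with $p=1/\xi$, $y_1=1/u$ and $y_2=1/(ut)$,
\begin{equation}\label{exact}
R(s)=\frac1{8\pi\ii}\oint_{|\xi-1|=\frac12}\dd\xi\int_1^\infty\dd\omega(t)
\int_1^\infty\frac{\dd u}{u}\,
e^{s\xi-su(1+t)/2}\,e^{-N\phi(p)}\Phi(y_1)\Phi(y_2)\,Q_N(p,y_1,y_2).
\end{equation}
\end{proposition}

The proof uses the following formula for an expected characteristic polynomial.

\begin{lemma}\label{lem:det}
Let $A$ be any $N\times N$ matrix with independent entries, mean $M$ and variances
$\E|A_{ij}-M_{ij}|^2=V_j$. With $V=\diag(V_j)$ and a small circle around $\sigma=0$,
\[
\E\det(s+A^*A)=\frac1{2\pi\ii}\oint\frac{\dd\sigma}{\sigma}\,e^{s\sigma}
\int_0^\infty e^{-r}\det\bigl(r(\sigma^{-1}+V)+M^*M\bigr)\dd r .
\]
\end{lemma}

\begin{proof}
By Cauchy--Binet, $\det(s+A^*A)=\sum_{|I|=|J|}s^{N-|J|}|\det A_{IJ}|^2$. Expand $\det A_{IJ}$ in
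the centred entries. Each term is $\pm\det M_{I_0J_0}$, for some $I_0\subset I$ and
$J_0\subset J$, times a product of centred entries along a matching of $J\setminus J_0$ with
$I\setminus I_0$. Distinct products are orthogonal in $L^2$. Given $I_0,J_0,J$, there are
$(N-|J_0|)!/(N-|J|)!$ choices of $I$ and the matching. Summing over $I_0$, again by
Cauchy--Binet, we get
\[
\E\det(s+A^*A)=\sum_{J_0\subset J}\frac{s^{N-|J|}}{(N-|J|)!}\,(N-|J_0|)!\,
\det(M^*M)_{J_0J_0}\prod_{j\in J\setminus J_0}V_j .
\]
Expanding the determinant in the claimed formula in principal minors of $M^*M$ gives the same sum.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
By analyticity we may take $s>0$. Write the trace as $\partial_s\det(s+A^*A)/\det(s+A^*A)$ and
the inverse determinant as a Gaussian integral. This gives
\begin{equation}\label{start}
R(s)=\int_{\C^N}\frac{\dd v}{\pi^N}\,e^{-s|v|^2}\,
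\E\bigl[e^{-|Av|^2}\,\partial_s\det(s+A^*A)\bigr].
\end{equation}
The integrand is unchanged when $v$ is multiplied by a phase or by a real orthogonal matrix.
Hence we may take $v=\sqrt{x_1/2}\,e_1+\ii\sqrt{x_2/2}\,e_2$, where $x_1<x_2$ are the squared
singular values of the $N\times2$ matrix $\sqrt2(\Re v,\Im v)$. By the eigenvalue density of a
real $2\times2$ Wishart matrix \cite[Section 3.2]{M}, the image of $\dd v/\pi^N$ is
\begin{equation}\label{jac}
\frac{(x_1x_2)^{(N-3)/2}(x_2-x_1)}{4(N-2)!}\dd x_1\dd x_2,\qquad 0<x_1<x_2 .
\end{equation}
Put $u=1+x_1$ and $ut=1+x_2$, so that $y_j=1/(1+x_j)$.

\emph{Change of measure.} If $g_j$ are the columns of $\sqrt NX$, then
\[
|Av|^2=\sum_{j=1,2}\frac{x_j}2|g_j-h_j|^2,\qquad
h_1:=\alpha e_1-\te\sqrt{x_2/x_1}\,e_2,\qquad h_2:=\alpha e_2+\te\sqrt{x_1/x_2}\,e_1 .
\]
Completing the square, the weight $e^{-|Av|^2}$ turns $g_j$, for $j=1,2$, into a Gaussian vector
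with mean $(1-y_j)h_j$ and covariance $y_j$ times the identity. Its total mass is
\begin{equation}\label{mass}
\prod_{j=1,2}y_j^{N/2}e^{-(1-y_j)|h_j|^2/2}
=(y_1y_2)^{N/2}\exp\Bigl(-Z+\frac{Z(y_1+y_2)}2-\frac{\te^2(t-1)^2}{2t}\Bigr).
\end{equation}
Under the normalized new law, Lemma~\ref{lem:det} applies to $A$ with
$V=\diag(y_1,y_2,1,\dots,1)$ and $M=B\oplus(-\zeta I_{N-2})$, where
\[
B=-\begin{pmatrix}\alpha y_1+\ii\te&-\te y_2\sqrt{x_1x_2}\\
\te y_1\sqrt{x_1x_2}&\alpha y_2+\ii\te\end{pmatrix}.
\]
Let $b_1:=(1+t)(1-y_1)$ and $b_2:=(1+t^{-1})(1-y_2)$. From $x_jy_j=1-y_j$ we find
$\det B=\zeta(\bar\zeta y_1y_2+\ii\te(y_1+y_2))$ and
\begin{equation}\label{B}
|Be_j|^2=Zy_j^2+\te^2b_j,\qquad |\det B|^2=Z^2y_1^2y_2^2+Z\te^2(y_1^2b_2+y_2^2b_1).
\end{equation}

\emph{The determinant.} With $\xi=1+\sigma=1/p$, the determinant in Lemma~\ref{lem:det} equals
\begin{equation}\label{det}
\frac{(r+Z(1-p))^{N-2}}{(1-p)^N}
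\Bigl[r^2D_1D_2+r(1-p)\bigl(D_1|Be_2|^2+D_2|Be_1|^2\bigr)+(1-p)^2|\det B|^2\Bigr].
\end{equation}
We move the lower limit of the $r$-integral from $0$ to $-Z(1-p)$. The substitution $r=(1-p)r'$
shows that the added piece is holomorphic at $p=1$, so it does not affect the contour integral.
Now $r+Z(1-p)$ is integrated against a multiple of the Gamma law whose mean and variance are both
$N-1$. In the bracket, $r$ is therefore replaced by $\rho$ and $r^2$ by $\rho^2+N-1$.
By~\eqref{B} this turns the bracket into $Q_N$. Under the new law we have thus shown that
\begin{equation}\label{ferm}
\E\,\partial_s\det(s+A^*A)=\frac{(N-2)!\,e^Z}{2\pi\ii}\oint_{|\xi-1|=\frac12}
e^{s(\xi-1)}e^{-N\phi(p)}Q_N\dd\xi .
\end{equation}
Insert~\eqref{jac}, \eqref{mass} and~\eqref{ferm} into~\eqref{start}. Since $|v|^2=u(1+t)/2-1$
and
\[
(x_1x_2)^{\frac{N-3}2}(y_1y_2)^{\frac N2}(x_2-x_1)\dd x_1\dd x_2
=\bigl[(1-y_1)(1-y_2)\bigr]^{\frac{N-3}2}\,\frac{t-1}{t^{3/2}}\,\frac{\dd u}u\dd t,
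\]
we arrive at~\eqref{exact}.
\end{proof}

\subsection{Choice of the integration contours}
From now on $N$ is large. Let
\[
m:=1\vee\td,\qquad \theta:=\td/m,\qquad \eps:=N^{-1/2}m^{-1},\qquad\text{so that}\qquad
N\eps\delta=\theta,\quad N\eps^2=m^{-2},\quad \theta\vee m^{-2}=1 .
\]
The last identity is what allows us to handle the bulk and the edge together. The spectral
parameter $w=\nu c(N,\td)$ corresponds to $s=-\eps\nu$. In~\eqref{exact} we replace $\xi$ by
$\xi/\eps$ and put $u=1+x/\eps$. The integrand for $\eps R(-\eps\nu)$ becomes $\cE_N\cP_N$, where
\[
\cE_N:=e^{-\nu\xi+\nu(x+\eps)(1+t)/2}\,e^{-N\phi(\eps p)}\,\Phi(\eps y_1)\Phi(\eps y_2),\qquad
\cP_N:=y_1Q_N(\eps p,\eps y_1,\eps y_2),
\]
and now $p=1/\xi$, $y_1=1/(x+\eps)$, $y_2=y_1/t$. We use the contours
\[
\cT:=[1,3]\cup(3+\ii\R_+),\qquad
\cX:=[0,e^{\ii\pi/5}]\cup(e^{\ii\pi/5}+e^{2\pi\ii/3}\R_+),\qquad
\Gamma_0:=\partial\{|\xi|\le1,\ |\arg\xi|\le2\pi/3\}.
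\]
The loop $\Gamma_0$ is a valid choice of $\Gamma$. Let $\Gamma_\eps$ be obtained from it by
replacing the part $|\xi|<\eps$ with the arc of $|1-\eps p|=\sqrt3$ on which
$\Re(\eps p)\ge-1/2$. On this arc $1\le|\eps p|\le3$. The contour $\Gamma_\eps$ encloses
$\xi=\eps$ but not $\xi=0$.

\begin{lemma}\label{lem:cont}
For $0<\arg\nu<\pi/3$ we have
\begin{equation}\label{deformed}
\eps R(-\eps\nu)=\frac1{8\pi\ii}\oint_{\Gamma_\eps}\dd\xi\int_\cT\dd\omega(t)\int_\cX\dd x\,
\cE_N\cP_N .
\end{equation}
\end{lemma}

\begin{proof}
Here $N$ is fixed. The only singularities in $\xi$ are $0$ and $\eps$, so we may pass to
$\Gamma_\eps$. Consider the region $0\le\arg x\le2\pi/3$, $\Re t\ge1$, $\Im t\ge0$. Apart from
the factor $e^{\nu(x+\eps)(1+t)/2}$, the integrand, including the density of $\omega$, is
continuous and polynomially bounded there, and it is holomorphic in the interior. If
$\pi/2<\arg\nu<\pi$ and $x\ge0$, that factor decays exponentially throughout the $t$-quadrant, so
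$[1,\infty)$ can be moved to $\cT$. On $\cT$ we have $2\le1+\Re t\le4$ and
\begin{equation}\label{re}
\Re[\nu(x+\eps)(1+t)]=(1+\Re t)\,\Re[\nu(x+\eps)]-\Im t\,\Im[\nu(x+\eps)].
\end{equation}
Hence, for $0\le\gamma\le2\pi/3$, the integral over $t\in\cT$ and $x\in e^{\ii\gamma}\R_+$
converges absolutely and is holomorphic in
\[
\nu\in S_\gamma:=\{\Im\nu>0,\ \pi/2<\gamma+\arg\nu<\pi\}.
\]
Consecutive sectors among $S_0,S_{\pi/3},S_{2\pi/3}$ overlap, and on the overlaps the integrals
agree by Cauchy's theorem in $x$. So the last integral represents $\eps R(-\eps\nu)$ on
$S_{2\pi/3}=\{0<\arg\nu<\pi/3\}$. Cauchy's theorem then moves its ray to $\cX$.
\end{proof}

\subsection{Decay of the integrand}
The limits of $\cE_N$ and $\cP_N$ will be
\[
\cE:=e^{-\nu\xi+\nu x(1+t)/2}\,e^{\psi(p)-\psi(y_1)/2-\psi(y_2)/2},\qquad
\cP:=y_1Q(p,y_1,y_2),
\]
evaluated at $p=1/\xi$, $y_1=1/x$, $y_2=y_1/t$. Here
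\begin{equation}\label{Q}
\begin{gathered}
\psi(y):=\theta y+\frac{y^2}{2m^2},\qquad
H_j:=\Bigl(\theta+\frac p{m^2}\Bigr)(p+y_j)+\frac{y_j^2}{m^2},\\
Q:=H_1H_2+\frac{(p+y_1)(p+y_2)}{m^2}+\te^2(1+t)\Bigl(\frac{H_1}t+H_2\Bigr).
\end{gathered}
\end{equation}
Indeed, Taylor's formula gives
\begin{equation}\label{taylor}
N\phi(\eps y)=-\psi(y)+\cO(\eps|y|^3),\qquad |\eps y|\le1/2 .
\end{equation}
Moreover $Z\eps^2=m^{-2}-\theta\eps$ and $\eps(N-1-Z)=\theta-\eps$. So by~\eqref{QN}, as a
polynomial of bounded degree in $p,y_1,y_2,t^{\pm1}$,
\begin{equation}\label{poly}
Q_N(\eps p,\eps y_1,\eps y_2)-Q(p,y_1,y_2)\quad\text{has coefficients }
\cO\bigl(\eps(1+\te^2)\bigr).
\end{equation}
Let $\Pi:=|x|+|x|^{-1}+|t|+|p|$. On $\cX$ we have $|x+\eps|\ge\Im x\ge|x|/2$, and therefore
$|\cP_N|+|\cP|\lesssim(1+\te^2)\Pi^{C}$ with an absolute exponent $C$. The following lemma is the
main estimate.

\begin{lemma}\label{lem:decay}
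Let $k\ge1$ and let $N$ be large depending on $k$. Let $C_0^{-1}\le|\nu|\le2C_0$,
$0\le\arg\nu\le\pi/6$, $x\in\cX$ and $t\in\cT$. Then
\[
|\cE_N|\lesssim\Pi^{-k}\quad\text{for }\xi\in\Gamma_\eps,\qquad
|\cE|\lesssim\Pi^{-k}\quad\text{for }\xi\in\Gamma_0 .
\]
For real $\nu$ the second bound also holds when $\Re t\ge3$ and $\arg(1+t)\ge\pi/3$.
\end{lemma}

\begin{proof}
We show that the three factors of $\cE_N$ satisfy, for every fixed $k$,
\begin{equation}\label{three}
\bigl|e^{-\nu\xi+\nu(x+\eps)(1+t)/2}\bigr|\lesssim e^{-c|x||t|},\qquad
\bigl|e^{-N\phi(\eps p)}\bigr|\lesssim e^{-c|p|},\qquad
|\Phi(\eps y_1)\Phi(\eps y_2)|\lesssim(1\wedge|x|)^k .
\end{equation}
This suffices, because $(1\wedge|x|)^{2k}e^{-c|x||t|}\lesssim(|x|+|x|^{-1}+|t|)^{-k}$.

\emph{First factor.} On $\cX$ we have $\Re(\nu x)\le C-c|x|$ and $\Im(\nu x)\ge c|x|$. The bound
follows from~\eqref{re} and $|\xi|\le1$.

\emph{Second factor.} On the arc $|p|=1$ use~\eqref{taylor}. On the two segments
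$\eps p=re^{\pm2\pi\ii/3}$ with $\eps\le r\le1$, and
\[
2\Re\phi(\eps p)=\delta r+\log(1+r+r^2)-r
=\delta r+\int_0^r\frac{q(1-q)}{1+q+q^2}\dd q\ge\delta r+\frac{r^2}{18}.
\]
Thus $N\Re\phi(\eps p)\ge c(\theta|p|+|p|^2/m^2)\ge c|p|$. On the closing arc $|1-\eps p|$ is
constant and $\Re p$ is smallest at the endpoints, so there
$N\Re\phi(\eps p)\ge c/\eps\ge c|p|/3$.

\emph{Third factor.} On the unbounded part of $\cX$ we have $|y_j|\le2$, and~\eqref{taylor}
applies. On the first segment, $u=1+x/\eps$ lies in the sector $S:=\{0\le\arg(u-1)\le\pi/5\}$. For
$u\in S$ and $0\le r\le1$, both $u$ and $u-r$ have argument in $[0,\pi/5]$, and $|u-r|\le|u|$.
Since $\cos(\pi/5)>0.8$ and $\cos(2\pi/5)>0.3$, it follows that
\[
\Re\phi(1/u)=-\Re\frac\delta u-\int_0^1\Re\frac{r}{u(u-r)}\dd r
\le-\frac{0.8\,\delta}{|u|}-\frac{0.15}{|u|^2}.
\]
If $t\in[1,3]$, then $ut\in S$, so $\Re\phi(1/(ut))\le0$. If $|t|\ge3$, the inequality
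$\log|1-y|\le-\Re y+|y|^2/2$ gives $\Re\phi(1/(ut))\le\delta/(3|u|)+1/(18|u|^2)$. In both cases
\[
\Re\phi(1/u)+2\Re\phi(1/(ut))\le-c\bigl(\delta|u|^{-1}+|u|^{-2}\bigr).
\]
Now use $\Phi(y)=(1-y)^k\exp\bigl[(\frac{N-3}2-k)\phi(y)+(k+\frac32)|z|^2y\bigr]$ for $y=1/u$, and
the same identity with $k=0$ for $y=1/(ut)$. Recall that $1/u=\eps y_1$ and $1-1/u=xy_1$. For
$N\ge4k+3$ we obtain
\[
|\Phi(\eps y_1)\Phi(\eps y_2)|\lesssim|xy_1|^k\,e^{-c(\theta|y_1|+|y_1|^2/m^2)}
\lesssim|xy_1|^ke^{-c|y_1|}\lesssim|x|^k .
\]

The factors of $\cE$ obey the same three bounds. The first is the case $\eps=0$ above. For the
second, $\Re\psi(p)\le-|p|/4$ on the segments of $\Gamma_0$. For the third,
$\Re[\psi(y_1)+\psi(y_2)]\ge c(\theta|y_1|+|y_1|^2/m^2)$ whenever $\arg y_1=-\pi/5$ and either
$t\in[1,3]$ or $|t|\ge3$. Finally, in the additional range of $t$ we have
$8\pi/15\le\arg(x(1+t))\le7\pi/6$, so the first bound persists for real $\nu$.
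\end{proof}

\subsection{Proof of Theorem~\ref{thm}}
\emph{Step 1: the limit.} On the vertical part of $\cT$ we have $\Re[(t-1)^2/t]\ge1$, and on
$[1,3]$ we have $\dd\omega\le(t-1)e^{-\te^2(t-1)^2/6}\dd t$. Hence
\begin{equation}\label{omega}
(1+\te^2)\int_\cT\frac{|\dd\omega(t)|}{|t|}\lesssim1 .
\end{equation}
Since $\Pi^{-3}\le|t|^{-1}(1+|x|)^{-2}$, the function $(1+\te^2)\Pi^{-3}$ has integral $\cO(1)$
over our contours. By Lemma~\ref{lem:decay} and dominated convergence, \eqref{deformed} extends to
$\nu=\lambda+\ii0$. Likewise, with $\nu=\lambda$,
\[
\cI:=\frac1{8\pi\ii}\oint_{\Gamma_0}\dd\xi\int_\cT\dd\omega(t)\int_\cX\dd x\,\cE\cP=\cO(1).
\]

Where $\Pi>\eps^{-1/3}$, Lemma~\ref{lem:decay} bounds both integrands by
$C(1+\te^2)\Pi^{-6}\le C\eps(1+\te^2)\Pi^{-3}$. Where $\Pi\le\eps^{-1/3}$, the contours
$\Gamma_\eps$ and $\Gamma_0$ coincide and $(x+\eps)^{-1}=x^{-1}+\cO(\eps\Pi^2)$. There
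\eqref{taylor} and~\eqref{poly} give
\[
\cE_N=\cE\bigl(1+\cO(\eps\Pi^3)\bigr),\qquad \cP_N=\cP+\cO\bigl(\eps(1+\te^2)\Pi^C\bigr),
\]
so by Lemma~\ref{lem:decay} the integrands differ by $\cO(\eps(1+\te^2)\Pi^{-3})$. Integrating, we
conclude that the left side of~\eqref{main} equals
\[
\eps^{-1}\bigl(\cI+\cO(\eps)\bigr)=N^{1/2}m\,\cI+\cO(1).
\]
Thus~\eqref{main} and the bound on $I^{(\R)}$ follow once we show that $m\cI=I^{(\R)}$.

\emph{Step 2: change of variables.} In $\cI$ we replace $\xi$ by $\xi/m$ and put
\[
\tau=\frac{4t}{(1+t)^2},\qquad a=\frac{m(1+t)}2\,x .
\]
Then $q:=p/m=1/\xi$, and $q_j:=y_j/m$ satisfy $\sigma_1:=q_1+q_2=2/(a\tau)$ and
$\sigma_2:=q_1q_2=1/(a^2\tau)$. It follows that
\[
\frac{\dd x}x=\frac{\dd a}a,\qquad
\cE\dd\omega(t)=-2\,e^{\f(\xi)-\g(a,\tau)}\,\frac{\dd\tau}{\tau^{3/2}},
\]
where the sign is absorbed by orienting the image of $\cT$ from $0$ to $1$. Moreover
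$H_j=q^2+qq_j+q_j^2+\td(q+q_j)$, and hence
\begin{align*}
H_1H_2&=q^4+\sigma_1q^3+(\sigma_1^2-\sigma_2)q^2+\sigma_1\sigma_2q+\sigma_2^2\\
&\quad+\td\,(2q^3+2\sigma_1q^2+\sigma_1^2q+\sigma_1\sigma_2)+\td^2(q^2+\sigma_1q+\sigma_2),\\
(1+t)(H_1/t+H_2)&=(\sigma_1^2/\sigma_2)\,q(q+\td)+2\sigma_1(q+\td)+\sigma_1^2 .
\end{align*}
Comparing~\eqref{Q} with~\eqref{G} gives $Q=a^2\tau\xi^2G$. So $m\cI$ has exactly the integrand
of~\eqref{IR}.

\emph{Step 3: the contours.} As $G$ is a polynomial in $1/\xi$, the $\xi$-integrals factor out,
and they do not depend on the choice of $\Gamma$. Let $\tau$ lie in the simply connected domain
$\{\Re\tau>0\}\setminus[2,\infty)$. Call an $a$-path \emph{admissible} if it leaves $0$ with
$|2\arg a-\chi(\tau)|<\pi/2$ and goes to infinity in a direction between $\pi/2$ and $3\pi/2$,
with $\arg a$ followed continuously. These are the sectors in which $e^{-\g}$ decays. So all
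admissible paths give the same value $J(\tau)$ for the $(\xi,a)$-integral in~\eqref{IR}. The
function $J$ is holomorphic, since locally in $\tau$ the path can be kept fixed.

The path $\Lambda$ is admissible for $\tau\in\Omega$. The path $\frac m2(1+t)\cX$ is admissible
for all $t$ in Lemma~\ref{lem:decay}, because
\[
\chi(\tau)=2\arg(1+t)+\arg(1+t^{-2}),\qquad |\arg(1+t^{-2})|\le\arcsin(1/9)<\pi/10 .
\]
Therefore $I^{(\R)}=\int_\Omega J\dd\tau$ and $m\cI=\int_{\tau(\cT)}J\dd\tau$. Near $\tau=0$, the
region between these two paths corresponds to $\Re t\ge3$ and
$\pi/3\le\arg(1/\tau)\le\arg(1+t)$. There $J(\tau)\to0$ as $\tau\to0$, by the last statement of
Lemma~\ref{lem:decay}. Cauchy's theorem gives $m\cI=I^{(\R)}$ for every choice of contours.

\emph{Step 4: absolute convergence.} Here the constants may depend on all parameters. Only small
$\tau=|\tau|e^{-\ii\pi/3}$ need attention, and for these the terms of $\g$ containing $\te$ and
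$\td$ have nonnegative real part. Write $a=\ell b$ with $b=|b|e^{\ii\vartheta}\in\Lambda_1$ and
$\ell=(100\mu|\tau|^2)^{-1/3}$. Then
\[
\Re\g\ge\frac{h(b)+\cO(|\tau||b|^{-2})}{\ell^2|\tau|^2},\qquad
h(b):=\frac{\cos(2\vartheta-2\pi/3)}{|b|^2}-\frac{\Re b}{100}.
\]
The function $h$ is positive on $\Lambda_1$. For $\vartheta\le\pi/2$ the cosine is at least $1/2$,
$|b|<4$ and $\Re b<1$. For $\pi/2<\vartheta\le7\pi/12$ the cosine is nonnegative and $\Re b<0$.
For $\vartheta>7\pi/12$ we have $|b|>18$ and $\Re b<-4$. In view of its behaviour at the two ends,
$h(b)\ge c(|b|+|b|^{-2})$. Thus $\Re\g\ge c|\tau|^{-2/3}(|b|+|b|^{-2})$ for small $\tau$, which
proves absolute convergence. \qed

\subsection{The limit $|\te|\to\infty$}
\begin{proof}[Proof of Corollary~\ref{cor}]
Since $Q$ is affine in $\te^2$, we have $\cI=\int_\cT(F_0+\te^2F_1)\dd\omega$, with functions
$F_j(t)$ that do not depend on $\te$. By Lemma~\ref{lem:decay}, $|F_j(t)|\lesssim1/|t|$ on $\cT$
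and $|F_1'|\lesssim1$ on $[1,3]$. By~\eqref{omega}, $F_0$ contributes $\cO(\te^{-2})$. The
vertical part of $\cT$ contributes $\cO(\te^2e^{-\te^2/2})$. On $[1,3]$ the positive measure
$\te^2\dd\omega$ has mass $1+\cO(1/|\te|)$, and its first moment about $t=1$ is $\cO(1/|\te|)$.
Hence $\cI=F_1(1)+\cO(1/|\te|)$. At $t=1$ the coefficient of $\te^2$ in $Q$ is $4H_1$, and
rescaling $x$ and $\xi$ by $m$ shows that $mF_1(1)=I^{(\C)}$.
\end{proof}

\appendix
\section{Necessity of the amendments}\label{app}
We justify the three items of Remark~\ref{rem:amend}. Nothing here is used in the proofs above.
Note that Steps 2 and 3 remain valid if terms of $G$ are removed or if $\Gamma$ is replaced by the
unit circle.

\smallskip
(a) Take $z=0$, so that $\theta=1$, $m=\sqrt N$ and $\te=0$. Deleting the $\td^2$ terms from $G$
replaces $Q$ by $Q-(p+y_1)(p+y_2)$, whose coefficients are $\cO(1/N)$. With either type of
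$\Gamma$, the right side of~\eqref{main} would then be $\cO(N^{1/2})$, even with the error
$\cO(1+\td)$. But the imaginary part of the left side, integrated over $\lambda\in[1,2]$, equals
$\pi N$ times the expected number of eigenvalues of $Y^0$ in $[N^{-2},2N^{-2}]$. This is at least
$cN$, because $\mathbf P(N^2\lambda_{\min}(Y^0)\le x)\to1-e^{-x/2-\sqrt x}$ by~\cite{E88}.

\smallskip
(b) Take $z=1$, so that $\te=\td=0$, and let $\lambda\downarrow0$. The part $t\in[1,3]$
contributes $\cO(|\log\lambda|)$ to $\cI$. On the rest of $\cT$ put $t=3+\ii r/\lambda$. After
multiplication by $\lambda^{1/2}$, the integrand is dominated by
$Cr^{-1/2}e^{-cr|x|}(1\wedge|x|^{-1})$. We pass to the limit, integrate over $r$, rotate $\cX$ to
the positive axis and put $y=1/x$. This gives
\[
\lambda^{1/2}I^{(\R)}\to\frac{\ii\sqrt{2\pi}}4\int_0^\infty y^{-1/2}e^{-y^2/4}U(y)\dd y,\qquad
U(y):=\frac1{2\pi\ii}\oint e^{p^2/2}\bigl(p^4+p^3y+p^2y^2+p^2+py\bigr)\dd\xi,
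\]
where $p=1/\xi$. For the unit circle, the residue theorem gives $U(y)=y$, and the $y$-integral is
$1.73\ldots$. For our loop we may take $\Re p=1$, which gives $U(y)=y/2+y^2/\sqrt{2\pi}$, and the
$y$-integral is $1.88\ldots$. So the two contours give different values for small $\lambda$, and
by Theorem~\ref{thm} the correct one is the loop through $0$.

\smallskip
(c) If $\ell$ is constant, then $\Lambda$ contains a fixed half-line on which $\arg a>7\pi/12$.
For such $a$ and $\arg\tau=-\pi/3$ we have $\Re(a\tau)^{-2}<0$. Hence $|e^{-\g}|$ grows like
$e^{c/|\tau|^2}$ as $\tau\to0$, and~\eqref{IR} converges only as an iterated integral.

\end{document}
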